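\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vv}{{\rm v}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Radical factorization with zero divisors]{Radical factorization in multiplicative lattices and rings with zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize and classify the principally generated $C$-lattices in which every element is a product of radical elements, removing the hypothesis of Olberding and Reinhart that the lattice is a domain. Each such lattice is determined by its spectrum and one numerical function, and each is the ideal lattice of a B\'ezout ring. It follows that the ideals of a commutative ring are products of radical ideals if and only if its principal ideals are such products and only finitely many of its prime ideals are nonmaximal. We also remove all Marot-type hypotheses from the characterization of rings whose regular ideals have radical factorization, and we construct a $t$-SP-domain that is not a Pr\"ufer $v$-multiplication domain.
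\end{abstract}

\maketitle

\section{Introduction}

An integral domain is an SP-domain if each of its ideals is a product of radical ideals. These domains are almost Dedekind \cite{VY}, and the almost Dedekind domains that occur were identified in \cite{Olb}. Olberding and Reinhart \cite{OR} showed that the theory depends only on the multiplicative lattice of ideals. Their main results characterize radical factorization in principally generated $C$-lattice domains \cite[Theorem 4.6]{OR} and represent the resulting lattices by upper semicontinuous functions \cite[Theorem 6.5]{OR}. Later work has extended the theory to nonmodular ideal systems \cite{OR2} and to Pr\"ufer domains of higher dimension \cite{Sp}, in both cases without zero divisors.

Less is known when zero divisors are present. Ahmed and Dumitrescu \cite{AD} call a ring an {\it SSP-ring} if all its ideals are products of radical ideals, and an {\it SP-ring} if this is true of its regular ideals. They determined the localizations of an SSP-ring, a result extended to lattices in \cite[Lemma 4.4]{OR}, and they characterized SSP-rings in two cases: when there are finitely many minimal primes \cite[Corollary 3.4]{AD}, and when all localizations at maximal ideals are discrete valuation domains \cite[Theorem 3.7]{AD}. SP-rings have been characterized among Marot rings \cite[Theorems 2.6 and 2.12]{AD} and, more generally, among rings whose regular ideals are sums of invertible ideals \cite[Theorem 7.4]{OR}.

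The purpose of this article is to remove these restrictions. In Theorem~\ref{main} we characterize radical factorization in an arbitrary principally generated $C$-lattice. A global constraint appears that cannot be seen in a domain: there may be infinitely many minimal primes, but only finitely many of them can be nonmaximal. Even so, the lattice need not split into domains and a zero-dimensional factor. In Section 4 we classify these lattices up to isomorphism, determine exactly which values of the classifying invariant occur, and realize each lattice as the ideal lattice of a B\'ezout ring. In Section 5 we characterize all SSP-rings, and we show that \cite[Theorem 7.4]{OR} holds for every commutative ring.

The hypothesis that remains is principal generation, and we do not classify the lattices that lack it. That it cannot be omitted is known from the $t$-ideals of a monoid constructed by Reinhart; see \cite[Example 4.2]{RR} and \cite[Remark 4.8]{OR}. In Section 6 we show that it cannot be omitted even for the $t$-ideals of an integral domain. We are not aware of an earlier example of this kind.

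All rings are commutative with $1\ne 0$. Results of \cite{AD} and \cite{OR} are numbered as in their arXiv versions.

\section{Multiplicative lattices}

We use the terminology of \cite{OR}. A {\it multiplicative lattice} is a complete lattice with a commutative and associative multiplication that distributes over arbitrary joins and has the top element $1$ as its identity. It is a {\it $C$-lattice} if $1$ is compact, products of compact elements are compact, and every element is a join of compact elements. We write $(y:x)=\bigvee\{a\mid ax\leq y\}$ and $\sqrt{x}=\bigvee\{a\mid a^n\leq x\text{ for some }n\in\N\}$.

An element $x$ is {\it $\ell$-radical} if $x=\sqrt{x}$, and {\it $\ell$-prime} if $x\neq 1$ and $ab\leq x$ forces $a\leq x$ or $b\leq x$. It is {\it zero-dimensional} if every $\ell$-prime element above it is maximal, and {\it weak meet principal} if every element below it is a multiple of it. It is {\it $\ell$-principal} if
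\[
y\wedge zx=((y:x)\wedge z)x\quad\text{and}\quad y\vee(z:x)=((yx\vee z):x)\quad\text{for all }y,z.
\]
In a $C$-lattice, $\ell$-principal elements are compact and weak meet principal, and their products are $\ell$-principal. A lattice is {\it principally generated} if every element is a join of $\ell$-principal elements, and {\it radical factorial} if every element is a product of $\ell$-radical elements.

\begin{center}
\textit{In Sections 2--4, $\LL$ is a principally generated $C$-lattice with $0\ne1$.}
\end{center}

The set $\Spec(\LL)$ of $\ell$-prime elements carries the Zariski topology, with closed sets $V(x)=\{q\mid x\leq q\}$. As for rings, it is a spectral space in which the sets $D(a)=\Spec(\LL)\setminus V(a)$, with $a$ compact, form a basis of quasi-compact open sets.

For $q\in\Spec(\LL)$, the localization $x_q$ is determined by the following rule: a compact element $a$ is below $x_q$ if and only if $ab\leq x$ for some compact $b\not\leq q$. We use freely the standard properties of localization; see \cite[Section 2 and the proof of Lemma 4.4]{OR}. The set $\LL_q=\{x_q\mid x\in\LL\}$ is a principally generated $C$-lattice whose $\ell$-prime elements are those of $\LL$ below $q$, and whose compact elements are the localizations of those of $\LL$. The map $\LL\to\LL_q$ preserves products, joins, finite meets, radicals, $\ell$-principal elements and weak meet principal elements. If $q$ is minimal above $x$, then $\sqrt{x_q}=q$. Inequalities can be tested at the maximal elements $m$, and so can the $\ell$-principality of a compact element. Finally, $(m^k)_m=m^k$.

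The first lemma is the usual lattice form of Nakayama's lemma.

\begin{lemma}\label{nak} Suppose that $\LL$ has a unique maximal element $m$. If $a$ is compact and $a\leq y\vee am$, then $a\leq y$.
\end{lemma}

\begin{proof} We use induction on the number of $\ell$-principal elements needed to generate $a$. Write $a=a_1\vee a'$, where $a_1$ is $\ell$-principal and $a'$ needs fewer generators, and let $y'=y\vee a'$. Then $1=((a_1m\vee y'):a_1)=m\vee(y':a_1)$, and so $a\leq y'$. Hence $a'\leq y\vee y'm\leq y\vee a'm$. By induction $a'\leq y$, and therefore $a\leq y'=y$.
\end{proof}

\begin{lemma}\label{zero} Let $z$ be a zero-dimensional $\ell$-radical element.
\begin{enumerate}
\item Every element above $z$ is zero-dimensional and $\ell$-radical.
\item If $z\leq m\in\Max(\LL)$ and $zy$ is compact for some $y\not\leq m$, then $m$ is above a compact zero-dimensional $\ell$-radical element.
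\end{enumerate}
\end{lemma}

\begin{proof} An element $x$ is zero-dimensional and $\ell$-radical if and only if $x_n\in\{n,1\}$ for all $n\in\Max(\LL)$, and this gives (1). For (2), choose a compact $d\leq m$ with $d\vee y=1$. Then $z=zd\vee zy\leq d\vee zy\leq m$, and (1) applies to the compact element $d\vee zy$.
\end{proof}

\begin{lemma}\label{disc} The following are equivalent for $m\in\Max(\LL)$.
\begin{enumerate}
\item $\LL_m=\{m^k\mid k\in\N_0\}\cup\{0_m\}$.
\item $m$ is $\ell$-principal in $\LL_m$, and every $\ell$-prime element $p<m$ is equal to $0_m$.
\end{enumerate}
In this case every element of $\LL_m$ is $\ell$-principal.
\end{lemma}

\begin{proof} (1) $\Rightarrow$ (2) Every nonempty subset of $\LL_m$ has a largest element, so principal generation shows that every element of $\LL_m$ is $\ell$-principal. An $\ell$-prime element $p<m$ is not a power of $m$, and so $p=0_m$.

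(2) $\Rightarrow$ (1) Let $x\in\LL_m$ with $x\neq 0_m,1$. Then $\sqrt{x}=m$, and as $m$ is compact in $\LL_m$, we have $m^n\leq x$ for some $n$. If $x\leq m^{n+1}$, then $m^n=0_m$ by Lemma~\ref{nak}, and so $x=0_m$. Thus there is a largest $k$ with $x\leq m^k$. In $\LL_m$ we have $x=m^ky$ for some $y\not\leq m$, that is, $x=m^k$.
\end{proof}

We say that $\LL$ is {\it locally discrete} if these conditions hold for all $m\in\Max(\LL)$. In such a lattice every compact element is $\ell$-principal. The next result is due to Olberding and Reinhart, and for rings to Ahmed and Dumitrescu \cite[Theorem 3.3]{AD}.

\begin{lemma}\label{ORlem}{\em \cite[Lemma 4.4(2)]{OR}} If $\LL$ is radical factorial, then $\LL$ is locally discrete.
\end{lemma}

\begin{notation}\label{val} Let $\LL$ be locally discrete. If $p$ is a nonmaximal $\ell$-prime element, then $p=0_m$ for every maximal $m>p$, and $\LL_p=\{p,1\}$. For $q\in\Spec(\LL)$ and $x\in\LL$, we set
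\[
\vv_q(x)=\inf\{k\in\N_0\mid x_q=(q^k)_q\}\quad\text{and}\quad\lambda(q)=\lambda_\LL(q)=\vv_q(0),
\]
where $\inf\emptyset=\infty$. By Lemma~\ref{nak}, the powers of $q$ in $\LL_q$ decrease strictly unless they reach $0_q$. This gives the following rules.
\begin{enumerate}
\item $\vv_q(xy)=\min\{\lambda(q),\vv_q(x)+\vv_q(y)\}$ and $\vv_q(\bigvee_ix_i)=\min_i\vv_q(x_i)$.
\item $x\leq y$ if and only if $\vv_q(x)\geq\vv_q(y)$ for all $q\in\Spec(\LL)$.
\item $\vv_q(x)=\infty$ if and only if $x\leq p<q$ for some $\ell$-prime element $p$.
\item If $z$ is $\ell$-radical and $\vv_q(z)<\infty$, then $\vv_q(z)\leq 1$.
\item $\lambda(q)\geq 2$ if and only if $q$ is maximal and $q\neq 0_q$.
\end{enumerate}
\end{notation}

\section{Radical factorization in principally generated $C$-lattices}

In this section we prove our main characterization, Theorem~\ref{main}. We begin with the finiteness property mentioned in the introduction.

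\begin{lemma}\label{finite} If $\LL$ is locally discrete and every element is above a power of its radical, then $\LL$ has only finitely many nonmaximal $\ell$-prime elements.
\end{lemma}

\begin{proof} Distinct nonmaximal $\ell$-prime elements $p,p'$ are incomparable. Choose a compact $a\leq p'$ with $a\not\leq p$. Since $p'=0_{p'}$, there is a compact $b\not\leq p'$ with $ab=0$. Then $D(a)$ and $D(b)$ are disjoint neighborhoods of $p$ and $p'$. Thus the nonmaximal $\ell$-prime elements form a Hausdorff space.

If this space is infinite, then it has an infinite discrete subspace $\{p_1,p_2,\ldots\}$. Hence there are compact elements $e_i$ with $e_i\not\leq p_i$ and $e_i\leq p_j$ for $j\neq i$. Choose maximal elements $m_i>p_i$, and let $x=\bigvee_i e_im_i^i$. Since $\vv_{m_i}(e_j)=\infty$ for $j\ne i$, we have
\[
i\leq\vv_{m_i}(x)=\vv_{m_i}(e_i)+i<\infty.
\]
It follows that $\vv_{m_i}(\sqrt{x})=1$. Therefore $(\sqrt{x})^n\leq x$ would imply $n\geq i$ for every $i$, a contradiction.
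\end{proof}

The first part of the next definition extends the notion of a critical ideal from \cite{Olb}.

\begin{definition}\label{adm} A maximal element $m$ is {\it critical} if $m\neq 0_m$ and $m$ is not above any zero-dimensional $\ell$-principal $\ell$-radical element.

Let $S$ be a topological space and $\lambda:S\to\N\cup\{\infty\}$ a function. A function $f:S\to\N_0\cup\{\infty\}$ is {\it $\lambda$-admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] $f\leq\lambda$.
\item[(A2)] If $q\neq p$ lies in the closure of $p$, then $f(q)=\infty$ if and only if $f(p)=1$.
\item[(A3)] If $f(q)<\lambda(q)$, then $f\leq f(q)$ on a neighborhood of $q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{usc} If $\LL$ is locally discrete and has no critical element, then for each $x\in\LL$ the function $q\mapsto\vv_q(x)$ on $\Spec(\LL)$ is $\lambda$-admissible.
\end{lemma}

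\begin{proof} Only (A3) needs proof. Let $j=\vv_q(x)<\lambda(q)$. If $j=0$, the complement of $V(x)$ is a suitable neighborhood. Otherwise $\lambda(q)\geq2$, so $q$ is above a zero-dimensional $\ell$-principal $\ell$-radical element $t$. Since $(t^j)_q=x_q$, there is a compact $b\not\leq q$ with $bt^j\leq x$. For $q'\in D(b)$ we obtain $\vv_{q'}(x)\leq j\vv_{q'}(t)\leq j$.
\end{proof}

Factoring by means of level sets goes back to \cite{Olb}; see also \cite[Lemma 2.10 and Theorem 3.7]{AD}. In our setting the level sets need not be closed, and the point of the next proof is that passing to their closures does no harm.

\begin{lemma}\label{level} Suppose that $\LL$ is locally discrete, that it has only finitely many nonmaximal $\ell$-prime elements, and that $\sqrt{0}$ is nilpotent. Let $f$ be a $\lambda$-admissible function on $\Spec(\LL)$, and set
\[
x_1=\bigwedge\{q\mid f(q)\geq 1\},\qquad x_k=\bigwedge\{q\mid k\leq f(q)<\infty\}\quad(k\geq2).
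\]
Then $x_1\leq x_2\leq\cdots$ are $\ell$-radical, and the finite values of $f$ are bounded. If $n\in\N$ is such a bound, then $\vv_q(x_1\cdots x_n)=f(q)$ for all $q$.
\end{lemma}

\begin{proof} Let $(\sqrt{0})^N=0$. If $\lambda(q)<\infty$, then $(\sqrt0)_q=q$, and so $f(q)\leq\lambda(q)\leq N$. If $\lambda(q)=\infty$ and $f(q)<\infty$, then by (A2), $q\in V(p)$ for a nonmaximal $p$ with $f(p)=0$. For such a $p$ we have $f<\lambda$ on all of $V(p)$, so $f$ is bounded on the quasi-compact set $V(p)$ by (A3). As there are finitely many $p$, the finite values of $f$ are bounded.

The $x_k$ clearly form a chain of $\ell$-radical elements. We observe that
\begin{equation}\label{obs}
f(q)<\lambda(q)\ \text{ and }\ k>f(q)\quad\Longrightarrow\quad x_k\not\leq q.
\end{equation}
Indeed, by (A3) there is a compact $b\not\leq q$ such that $f<k$ on $D(b)$, and then $b\leq x_k$.

Now let $x=x_1\cdots x_n$, and fix $q$. If $f(q)=\infty$, then $f(p)=1$ for the $\ell$-prime element $p<q$. Thus $x\leq x_1\leq p$ and $\vv_q(x)=\infty$. Suppose that $j=f(q)$ is finite. Then $x_1,\ldots,x_j\leq q$, and so $\vv_q(x)\geq j$. If $j=\lambda(q)$, equality follows. If $j<\lambda(q)$, then $\vv_q(x_k)=0$ for $k>j$ by \eqref{obs}. Moreover, an $\ell$-prime element $p<q$ has $f(p)=0$, so by \eqref{obs} no $x_k$ is below $p$. Therefore $\vv_q(x_k)=1$ for $k\leq j$, and $\vv_q(x)=j$.
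\end{proof}

\begin{theorem}\label{main} The following are equivalent for a principally generated $C$-lattice $\LL$.
\begin{enumerate}
\item $\LL$ is radical factorial.
\item Every element is a product of $\ell$-radical elements $x_1\leq\cdots\leq x_n$.
\item There are only finitely many nonmaximal $\ell$-prime elements, and every compact element is a product of $\ell$-radical elements.
\item There are only finitely many nonmaximal $\ell$-prime elements, each of them equals $0_m$ for every maximal $m$ above it, $\sqrt{0}$ is nilpotent, and no maximal element is critical.
\item Every element is above a power of its radical, and the radical of every compact element is weak meet principal.
\end{enumerate}
\end{theorem}

\begin{proof} We use repeatedly that if $x$ is a product of $n$ $\ell$-radical elements, then each factor is above $\sqrt{x}$, so that $(\sqrt{x})^n\leq x$.

(2) $\Rightarrow$ (1) There is nothing to prove.

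(1) $\Rightarrow$ (3) Combine Lemmas~\ref{ORlem} and~\ref{finite}.

(3) $\Rightarrow$ (4) Since $0$ is compact, $\sqrt{0}$ is nilpotent. Let $m$ be maximal with $m\neq0_m$. Choose an $\ell$-principal element $b\leq m$, with $b\not\leq m^2$ in case $m\neq m^2$. None of the finitely many nonmaximal $\ell$-prime elements is above $m^2$, so there is a compact $c\leq m^2$ such that $a=b\vee c$ is zero-dimensional. Write $a$ as a product of $\ell$-radical elements. These are zero-dimensional, and hence $a_m=m^k$, where $k\geq1$ is the number of factors below $m$.

If $m=m^2$, then $m=a_m$ is a compact idempotent of $\LL_m$, and Lemma~\ref{nak} gives $m=0_m$, contrary to assumption. Thus $b\not\leq m^2$, which forces $k=1$. By Lemma~\ref{zero}(2), $m$ is above a compact zero-dimensional $\ell$-radical element. In $\LL_m$, the element $m=a_m$ is compact and below $b_m\vee m^2$. By Lemma~\ref{nak}, $m=b_m$ is $\ell$-principal in $\LL_m$.

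Next let $p<m$ be $\ell$-prime; we argue as in \cite[Lemma 4.3]{OR}. An $\ell$-principal element $u\leq p$ is a product of $\ell$-radical elements, one of which, say $z$, is below $p$. In $\LL_m$ write $z_m=mz'$. Then $z'\leq p\leq m$, so $z'^2\leq z_m$, and hence $z'\leq z_m$. Thus $z_m=mz_m$ and $u_m=mu_m$ in $\LL_m$, and $u_m=0_m$ by Lemma~\ref{nak}. This proves that $p=0_m$.

By Lemma~\ref{disc}, $\LL$ is locally discrete. Its compact elements are therefore $\ell$-principal, and so no maximal element is critical.

(4) $\Rightarrow$ (2) For each maximal $m$, either $m=0_m$ or $m=t_m$ for an $\ell$-principal element $t$. Hence $\LL$ is locally discrete by Lemma~\ref{disc}. Given $x$, apply Lemma~\ref{level} to the function $q\mapsto\vv_q(x)$, which is $\lambda$-admissible by Lemma~\ref{usc}.

(4) $\Rightarrow$ (5) We have just seen that $\LL$ is locally discrete and satisfies (2), and this gives the first assertion. Let $a$ be compact, $r=\sqrt{a}$ and $x\leq r$. It suffices to show that $\vv_m((x:r)r)\leq j:=\vv_m(x)$ for each maximal $m$. This is clear if $j=\lambda(m)$. It is also clear if $r\not\leq m$, because $x\leq(x:r)$.

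In the remaining case $1\leq j<\lambda(m)$ and $\vv_m(r)=1$. Let $t\leq m$ be zero-dimensional, $\ell$-principal and $\ell$-radical. Since $a\leq m=t_m$ and $(t^j)_m=x_m$, there is a compact $b\not\leq m$ with $ba\leq t$ and $bt^j\leq x$. Then $br\leq\sqrt{ba}\leq t$, so that $b^2t^{j-1}r\leq x$. Hence $\vv_m((x:r))\leq j-1$, as required.

(5) $\Rightarrow$ (4) Let $m$ be maximal with $m\ne0_m$. In the two claims below we compute in $\LL_m$, where again the radical of each compact element is weak meet principal. The second claim adapts an argument from the proof of \cite[Theorem 4.6]{OR}.

\medskip

{\noindent}{\textsc{Claim 1}}: Every nonzero weak meet principal element $r$ of $\LL_m$ is $\ell$-principal, and hence compact.

\medskip

Otherwise each $\ell$-principal $u\leq r$ has the form $u=ry$ with $y\leq m$. Taking the join gives $r=rm$. Then each such $u$ satisfies $u=um$, and so is zero by Lemma~\ref{nak}. Thus $r$ is zero, a contradiction.

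\medskip

{\noindent}{\textsc{Claim 2}}: If $t$ is the radical of a nonzero proper compact element of $\LL_m$, then $t=m$.

\medskip

Let $x\leq m$ be compact, and set $s=\sqrt{t\vee x}$. By Claim 1, $t$ and $s$ are compact and $t=su$ for some $u$, which we may take to be compact. Suppose that $u\leq m$. Then $r=\sqrt{s\vee u}\leq m$ is weak meet principal, so $t=r^2c$ for some $c$. From $(rc)^2\leq t$ we get $rc\leq t$, and hence $t\leq mt$. This contradicts Lemma~\ref{nak}. Therefore $u=1$ and $x\leq s=t$, which proves the claim.

\medskip

By the claims, $m$ is $\ell$-principal in $\LL_m$ and is the only nonzero $\ell$-prime element of $\LL_m$. Hence $\LL$ is locally discrete, and by Lemma~\ref{finite} it has finitely many nonmaximal $\ell$-prime elements. Also, $\sqrt0$ is nilpotent by (5).

It remains to show that $m$ is not critical. By the finiteness just proved, there is a compact zero-dimensional $c\leq m$. Then $z=\sqrt{c}$ is weak meet principal and $\vv_m(z)=1$. Choose an $\ell$-principal $b\leq z$ with $\vv_m(b)=1$, and write $b=zy$. Since $\lambda(m)\geq2$, we have $y\not\leq m$. By Lemma~\ref{zero}(2), $m$ is above a compact, hence $\ell$-principal, zero-dimensional $\ell$-radical element.
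\end{proof}

If $0$ is $\ell$-prime, then statements (2) and (4) reduce to statements (4) and (3) of \cite[Theorem 4.6]{OR}. In that case the factorization of a nonzero element into a chain of proper $\ell$-radical elements is unique \cite[Corollary 6.7]{OR}. Idempotents destroy uniqueness in general, but there is still a distinguished factorization.

\begin{corollary}\label{canon} Let $\LL$ be radical factorial, let $x\in\LL$, and let $n\in\N$ be least with $(\sqrt{x})^n\leq x$. Let $x_1\leq x_2\leq\cdots$ be the elements that Lemma~\ref{level} associates with $q\mapsto\vv_q(x)$. Then $x=x_1\cdots x_n$. If $x=y_1\cdots y_r$ with $r\in\N$ and all $y_k$ $\ell$-radical, then $r\geq n$; if also $y_1\leq\cdots\leq y_r$, then $y_k\leq x_k$ for $1\leq k\leq r$.
\end{corollary}

\begin{proof} If $\vv_q(x)<\infty$, then $\vv_q(x)\leq n\vv_q(\sqrt{x})\leq n$, and so $x=x_1\cdots x_n$. We have $r\geq n$ because $(\sqrt{x})^r\leq x$. Suppose that the $y_k$ form a chain. Then $y_1=\sqrt{x}=x_1$. If $k\leq\vv_q(x)<\infty$, then $\vv_q(y_i)\leq1$ for all $i$, so at least $k$ of the $y_i$ are below $q$, and thus $y_k\leq q$. Hence $y_k\leq x_k$.
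\end{proof}

\section{Classification of radical factorial lattices}

We show next that the pair $(\Spec(\LL),\lambda_\LL)$ determines a radical factorial lattice $\LL$, and we find all pairs that occur. Recall that the patch topology of a spectral space is generated by the quasi-compact open sets and their complements. It is compact and Hausdorff and has a basis of clopen sets. The closed sets of the original topology are the patch closed sets that are stable under specialization; see \cite[Chapter 1]{DST}. A function $\lambda$ is upper semicontinuous if each point $y$ has a neighborhood on which $\lambda\leq\lambda(y)$.

\begin{definition}\label{wspec} A {\it weighted spectrum} is a nonempty spectral space $S$ with a function $\lambda:S\to\N\cup\{\infty\}$ having the following properties.
\begin{enumerate}
\item[(W1)] The nonclosed points of $S$ are finite in number, their closures are pairwise disjoint, and $\lambda$ takes the value $1$ at each of them.
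\item[(W2)] The finite values of $\lambda$ are bounded, and $\lambda(y)=\infty$ if and only if $y$ lies in the closure of another point.
\item[(W3)] In the patch topology, every $y$ with $\lambda(y)\geq2$ has an open neighborhood on which $\lambda$ is upper semicontinuous.
\end{enumerate}
An isomorphism of weighted spectra is a homeomorphism that preserves $\lambda$. We denote by $U(S,\lambda)$ the set of $\lambda$-admissible functions on $S$, with the reverse of the pointwise order and the operation $(f,g)\mapsto\min\{f+g,\lambda\}$.
\end{definition}

\begin{theorem}\label{rep} If $\LL$ is radical factorial, then $(\Spec(\LL),\lambda_\LL)$ is a weighted spectrum, and $x\mapsto(q\mapsto\vv_q(x))$ is an isomorphism of multiplicative lattices from $\LL$ onto $U(\Spec(\LL),\lambda_\LL)$.
\end{theorem}

\begin{proof} Properties (W1) and (W2) follow from Theorem~\ref{main}(4) and Notation~\ref{val}. If $\lambda(m)\geq2$, let $t\leq m$ be zero-dimensional, $\ell$-principal and $\ell$-radical. The set $V(t)$ is a patch open neighborhood of $m$ on which $\vv_q(t)=1$. Let $q\in V(t)$ with $j=\lambda(q)<\infty$. Then $(t^j)_q=0_q$, so $bt^j=0$ for some compact $b\not\leq q$. Hence $\lambda\leq j$ on $V(t)\cap D(b)$, which proves (W3).

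The map takes values in $U(\Spec(\LL),\lambda_\LL)$ by Lemma~\ref{usc}, and it is onto by Lemma~\ref{level}. It is a multiplicative order embedding by rules (1) and (2) of Notation~\ref{val}.
\end{proof}

If $0$ is $\ell$-prime but not maximal, then $\lambda=\infty$ on $\Max(\LL)$. The admissible functions are then $\lambda$ itself and the finite-valued upper semicontinuous functions that vanish at the generic point. This is the representation in \cite[Theorem 6.5]{OR}.

For lattice domains, realization by rings is known \cite[Remark 4.7]{OR}; see also \cite[Theorem 3.2]{Olb}. To handle the general case, we start from the Jaffard--Ohm construction \cite[Theorem 18.6]{G} and then glue and truncate its valuation rings along the patch topology.

\begin{theorem}\label{real} Let $(S,\lambda)$ be a weighted spectrum and $\Bbbk$ a field. There is a B\'ezout $\Bbbk$-algebra $R$ whose ideal lattice is radical factorial and has weighted spectrum isomorphic to $(S,\lambda)$.
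\end{theorem}

\begin{proof} Let $Y$ be the set $S$ with the patch topology. Let $P$ be the finite set of nonclosed points of $S$, and for $p\in P$ let $S_p$ be the closure of $p$ in $S$. By (W1) and (W3), there is an open set $W\subseteq Y\setminus P$ on which $\lambda$ is upper semicontinuous and outside of which $\lambda=1$. Note that $S_p\cap W=S_p\setminus\{p\}$.

Let $G$ be the group of continuous functions $Y\to\Z$ that vanish outside $W$, and let $K$ be the quotient field of the group algebra $\Bbbk[G]$. For $y\in Y$, the formula
\[
\nu_y\Big(\sum_gc_gX^g\Big)=\min\{g(y)\mid c_g\neq0\}
\]
defines a valuation on $K$. Denote its ring by $\OO_y$ and the maximal ideal by $\mm_y$. If $y\in W$, then $\OO_y$ is a discrete valuation ring, while otherwise $\OO_y=K$ and $\mm_y=0$. For $a\in K^\times$, the function $\nu(a):y\mapsto\nu_y(a)$ belongs to $G$. For $B\subseteq Y$, set $\OO_B=\bigcap_{y\in B}\OO_y$.

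\medskip

{\noindent}{\textsc{Claim 1}}: If $B\subseteq Y$ is closed and nonempty, then $\OO_B$ is a B\'ezout domain. Its nonzero prime ideals are the distinct ideals $\mm_y\cap\OO_B$ with $y\in B\cap W$, and the localization at $\mm_y\cap\OO_B$ is $\OO_y$.

\medskip

Each nonzero $a\in\OO_B$ is associated to $X^{\nu(a)}$. For $g\neq g'$ we have $\nu(X^g+X^{g'})=\min\{g,g'\}$, and so $\OO_B$ is B\'ezout. If $y\in B$, $0\ne a\in\OO_y$ and $g=\max\{-\nu(a),0\}$, then $aX^g,X^g\in\OO_B$ and $X^g\notin\mm_y$. This identifies the localizations. The monomials $X^{\mathbf{1}_A}$, with $A\subseteq W$ clopen in $Y$, show that the listed ideals are nonzero and distinct. Finally, let $Q$ be a nonzero prime ideal. The closed sets $\{y\in B\mid\nu_y(a)>0\}$, for $0\neq a\in Q$, are nonempty, and they are closed under finite intersections because $\OO_B$ is B\'ezout. By compactness $Q\subseteq\mm_y$ for some $y\in B\cap W$. As $\OO_y$ has dimension one, $Q=\mm_y\cap\OO_B$. This proves the claim.

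\medskip

By a {\it block} we mean one of the sets $S_p$ or a singleton disjoint from all of them. A subset of $Y$ is {\it saturated} if it is a union of blocks. Since the $S_p$ are finitely many disjoint closed sets, each block has a neighborhood basis of saturated clopen sets.

Let $T$ be the ring of locally constant functions $s:Y\to K$ that are constant on each block and satisfy $s(y)\in\OO_y$ for all $y$. With the convention $\mm_y^\infty=0$, set
\[
J=\{s\in T\mid s(y)\in\mm_y^{\lambda(y)}\text{ for all }y\in Y\}\quad\text{and}\quad R=T/J.
\]
Any two elements of $T$ lie in a subring $\OO_{A_1}\times\cdots\times\OO_{A_r}$, where $A_1,\ldots,A_r$ is a partition of $Y$ into saturated clopen sets. Hence $T$ and $R$ are B\'ezout $\Bbbk$-algebras.

\medskip

{\noindent}{\textsc{Claim 2}}: The prime ideals of $R$ are the distinct ideals $Q_y=\{s\in T\mid s(y)\in\mm_y\}/J$ for $y\in Y$, and $R_{Q_y}\cong\OO_y/\mm_y^{\lambda(y)}$. The only proper inclusions among them are $Q_p\subset Q_y$ for $p\in P$ and $y\in S_p\setminus\{p\}$.

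\medskip

Let $B$ be a block. If $a\in\OO_B$, then $a\mathbf{1}_A\in T$ for every sufficiently small saturated clopen $A\supseteq B$. Thus evaluation $T\to\OO_B$ is onto. Its kernel $I_B$ is generated by the idempotents $\mathbf{1}_A$ with $A$ saturated, clopen and disjoint from $B$. The ideals $I_B$ are pairwise comaximal.

Let $Q$ be a prime ideal of $T$. The saturated clopen sets $A$ with $\mathbf{1}_A\notin Q$ have the finite intersection property, so their intersection contains a block $B$, and then $I_B\subseteq Q$. Hence $Q$ contains exactly one $I_B$. Moreover $I_BT_Q=0$, since $I_B$ is generated by idempotents lying in $Q$.

It remains to find the image of $J$ in $\OO_B$. If $B=S_p$, the image is zero because $\mm_p=0$. Otherwise $B=\{y\}$ with $\lambda(y)<\infty$, and we assert that the image is $\mm_y^{\lambda(y)}$. Indeed, if $0\neq a\in\mm_y^{\lambda(y)}$, then $y\in W$, and $y$ has a saturated clopen neighborhood $A\subseteq W$ on which $\nu_z(a)=\nu_y(a)\geq\lambda(y)\geq\lambda(z)$. Thus $a\mathbf{1}_A\in J$. Consequently $T/(I_B+J)$ is $\OO_{S_p}$ in the first case, and the zero-dimensional local ring $\OO_y/\mm_y^{\lambda(y)}$ in the second. Claim 2 now follows from Claim 1.

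\medskip

For $s\in T$, the set $\{y\mid s(y)\in\mm_y\}$ is clopen in $Y$. Hence the bijection $y\mapsto Q_y$ is continuous for the patch topologies, and by compactness it is a homeomorphism for these topologies. By Claim 2 it preserves and reflects specialization, so it is a homeomorphism $S\to\Spec(R)$. Claim 2 also shows that the ideal lattice of $R$ is locally discrete and that the weight of $Q_y$ is $\lambda(y)$.

We conclude by verifying Theorem~\ref{main}(4). The nonmaximal primes are the $Q_p$ with $p\in P$. If $N\in\N$ bounds the finite values of $\lambda$, then the $N$th power of the nilradical is locally zero, and hence zero. If $\lambda(y)\geq2$, choose a clopen set $A$ with $y\in A\subseteq W$. The constant function $X^{\mathbf{1}_A}$ generates an ideal of $R$ that is contained in $Q_y$ and whose localization at each maximal ideal is either the maximal ideal or the whole ring. This ideal is zero-dimensional and radical, so $Q_y$ is not critical.
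\end{proof}

\begin{corollary}\label{class} The following are equivalent for a multiplicative lattice with more than one element.
\begin{enumerate}
\item It is a principally generated radical factorial $C$-lattice.
\item It is isomorphic to $U(S,\lambda)$ for a weighted spectrum $(S,\lambda)$.
\item It is isomorphic to the ideal lattice of a B\'ezout SSP-ring.
\end{enumerate}
The assignment $\LL\mapsto(\Spec(\LL),\lambda_\LL)$ induces a bijection between the isomorphism classes of these lattices and the isomorphism classes of weighted spectra.
\end{corollary}

\begin{proof} The ideal lattice of a ring is a principally generated $C$-lattice, and the weighted spectrum is defined in terms of the lattice alone. Now apply Theorems~\ref{rep} and~\ref{real}.
\end{proof}

\section{Applications to commutative rings}

In the ideal lattice of a ring, the $\ell$-principal elements are the finitely generated locally principal ideals, and the weak meet principal elements are the multiplication ideals. Prime avoidance lets us sharpen statement (3) of Theorem~\ref{main} in this setting.

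\begin{theorem}\label{ssp} The following are equivalent for a ring $R$.
\begin{enumerate}
\item $R$ is an SSP-ring.
\item Every ideal is a product of radical ideals $J_1\subseteq\cdots\subseteq J_n$.
\item $R$ has only finitely many nonmaximal prime ideals, and every principal ideal is a product of radical ideals.
\item $R$ has only finitely many nonmaximal prime ideals $P$, and $PR_M=0$ for every maximal $M\supset P$; the nilradical is nilpotent; and each maximal ideal $M$ for which $R_M$ is not a field contains a finitely generated locally principal zero-dimensional radical ideal.
\item Every ideal contains a power of its radical, and the radical of every finitely generated ideal is a multiplication ideal.
\end{enumerate}
\end{theorem}

\begin{proof} In view of Theorem~\ref{main}, only (3) $\Rightarrow$ (4) remains. In the corresponding part of that proof, factorizations were used only for $0$, for a set of $\ell$-principal elements generating $p$, and for the element $a=b\vee c$. In the first two cases principal ideals suffice. For the third, let $M$ be maximal and choose $\beta\in M$, with $\beta\notin M^2$ if $M\neq M^2$. By prime avoidance in the form \cite[Theorem 124]{K}, there is $\gamma\in M^2$ such that $\beta+\gamma$ lies in no nonmaximal prime ideal. We may therefore take $b=(\beta+\gamma)R$ and $c=0$.
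\end{proof}

In particular, an SSP-ring in which no maximal ideal is a minimal prime has finitely many minimal primes. By \cite[Corollary 3.4]{AD}, it is then a finite product of SP-domains. The second example below shows that there is no such splitting in general.

\begin{example}\label{ex} Let $\Bbbk$ be a field and $V=\Bbbk[[X]]$.

(1) Let $R$ be the ring of sequences in $V$ that are eventually equal to a constant in $\Bbbk$. Every finitely generated ideal has the form $I_1\times\cdots\times I_n\times I$, where the $I_j$ are ideals of $V$ and $I$ is zero or the whole remaining factor of $R$. Such an ideal is a product of radical ideals and has principal radical. However, $\bigoplus_nX^nV$ contains no power of its radical. Thus the first condition cannot be omitted from (3) or (5) of Theorem~\ref{ssp}.

(2) Let $R\subseteq V\times\Bbbk^{\N}$ consist of the pairs $(a,(a_n))$ such that $a_n$ is the residue of $a$ for almost all $n$. This ring is reduced, and $P=0\times\bigoplus_n\Bbbk$ is its only nonmaximal prime. The localization at $M=P+(X,0)R$ is $V$, and the localizations at the other maximal ideals are fields. Since $(X,0)R$ is a zero-dimensional radical ideal, $R$ is an SSP-ring by Theorem~\ref{ssp}(4). As $P$ is not finitely generated, $R$ is not a finite product of domains and zero-dimensional rings.
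\end{example}

We turn to regular ideals. The next theorem is \cite[Theorem 7.4]{OR} without the assumption that regular ideals are sums of invertible ideals. In (6), $\Max^{-1}_{\rm reg}(R)$ is the space of regular maximal ideals with the inverse topology. The lattice $U_b(X)$ consists of the compactly supported upper semicontinuous functions $X\to\N_0$, under addition and the reverse order, with a bottom element adjoined.

\begin{theorem}\label{sp} The following are equivalent for an arbitrary ring $R$.
\begin{enumerate}
\item $R$ is an SP-ring.
\item Every regular ideal is a product of a unique chain of proper radical ideals.
\item Regular prime ideals are maximal, and invertible ideals are products of radical ideals.
\item Every regular prime ideal is maximal and contains an invertible radical ideal.
\item Finitely generated regular ideals have invertible radicals.
\item The regular ideals and the zero ideal form a multiplicative lattice isomorphic to $U_b(\Max^{-1}_{\rm reg}(R))$.
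\item $R$ is a Pr\"ufer ring, and finitely generated regular ideals have finitely generated radicals.
\end{enumerate}
\end{theorem}

\begin{proof} The statements are equivalent for Pr\"ufer rings by \cite[Corollary 7.5]{OR}, so it is enough to show that each of them makes $R$ Pr\"ufer. Clearly (2) implies (1). So does (6), because $U_b(X)$ is radical factorial \cite[Theorem 5.3]{OR}, and a regular ideal $J$ that is $\ell$-radical in the lattice of (6) is radical: $x^n\in J$ gives $(J+xR)^n\subseteq J$. Also, (3) implies (4), by factoring a regular principal ideal inside the given prime. We show that each of (1), (4) and (5) implies the following.
\begin{itemize}
\item[$(*)$] If $a$ is a regular element of a maximal ideal $M$, then $MR_M$ is principal and equal to $\sqrt{aR_M}$.
\end{itemize}
Given $(*)$, every ideal of $R_M$ containing $a$ is a power of $MR_M$. Then finitely generated regular ideals are locally principal, and hence invertible.

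Assume (1). The ring $R/a^2R$ is an SSP-ring \cite[Proposition 3.1]{AD}, since the radical factors of an ideal containing $a^2$ also contain $a^2$. By Lemma~\ref{ORlem}, $R_M/a^2R_M$ has principal maximal ideal, and either it is a domain or this ideal is nilpotent. It is not a domain, because $a$ is a regular nonunit of $R_M$ and so has a nonzero nilpotent image. Hence $MR_M=\sqrt{aR_M}$ and $MR_M=tR_M+a^2R_M$ for some $t$. By Nakayama's lemma, $MR_M=tR_M$.

Assume (4). Then $M$ is minimal over $aR$ and over an invertible radical ideal $J$. Hence $\sqrt{aR_M}=MR_M=JR_M$ is principal.

Assume (5). In $R_M$, every finitely generated ideal containing $a$ has principal radical. Let $\sqrt{(a)}=(t)$, let $x\in MR_M$, and write $\sqrt{(t,x)}=(s)$ and $t=su$. If $u$ is a nonunit, then $\sqrt{(s,u)}=(r)$ for a nonunit $r$, and $t=r^2c$ for some $c$. Then $rc\in\sqrt{(t)}=(t)$, so $t\in(rt)$ and $t=0$, which is absurd. Thus $u$ is a unit and $x\in(t)$. This proves $(*)$.
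\end{proof}

\section{Star operations and the $t$-operation}

By \cite[Corollary 8.6]{OR}, if $*$ is a modular star operation of finite type on a domain $R$ and every $*$-ideal is a $*$-product of radical $*$-ideals, then $R$ is a P$*$MD of $*$-dimension at most one. We show that this fails for the $t$-operation. Recall that $I_t$ is the union of the ideals $(J^{-1})^{-1}$, where $J$ ranges over the nonzero finitely generated subideals of $I$. As in the monoid of \cite[Example 4.2]{RR}, the maximal ideal of our example will be the center of a valuation that is a limit of other valuations and bounds all of them. The difficulty in a ring is to preserve this bound while forcing every element to factor. We do so by adjoining one indeterminate at a time, in the spirit of Claborn \cite{C}, while keeping track of a family of product formulas.

In this section all valuations have values in $\Z$, and $0$ denotes the trivial valuation. A family $(v_i)$ of nontrivial valuations on a field $K$, with repetitions allowed, is a {\it decomposition} of a valuation $w$ if for each $a\in K^\times$ almost all $v_i(a)$ vanish and $\sum_iv_i(a)=w(a)$. For an indeterminate $h$ and $n\in\Z$, we denote by $v[n]$ the extension of $v$ to $K(h)$ given by
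\[
v[n]\Big(\sum_ka_kh^k\Big)=\min_k\,(v(a_k)+kn).
\]
For a monic irreducible $g\in K[h]$, the $g$-adic valuation is denoted by $\ord_g$.

\begin{lemma}\label{ext} Let $(v_i)$ be a decomposition of $w$, let $n_i$ be integers almost all of which are zero, and let $N\geq\sum_in_i$. There are $e_g\in\N_0$, with $e_h=N-\sum_in_i$, such that the valuations $v_i[n_i]$, together with $e_g$ copies of $\ord_g$ for each $g$, form a decomposition of $w[N]$.
\end{lemma}

\begin{proof} The map $\delta=w[N]-\sum_iv_i[n_i]$ is a homomorphism $K(h)^\times\to\Z$ that vanishes on $K^\times$. Hence $\delta=\sum_ge_g\ord_g$ with $e_g=\delta(g)$. If $g=\sum_ka_kh^k$, then for a suitable $k\geq0$,
\[
w[N](g)=w(a_k)+kN\geq\sum_i(v_i(a_k)+kn_i)\geq\sum_iv_i[n_i](g).
\]
Thus $e_g\geq0$. The value of $e_h$ is immediate.
\end{proof}

\begin{lemma}\label{constr} There are a field $K$, a set $Y$ of nontrivial valuations on $K$ carrying a Hausdorff topology with a basis of compact open sets, and a nonisolated point $w\in Y$, such that $R=\{a\in K\mid v(a)\geq0\text{ for all }v\in Y\}$ has quotient field $K$ and the following hold.
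\begin{enumerate}
\item For $a\in K^\times$, the function $v\mapsto v(a)$ is continuous with compact support.
\item $v(a)\leq w(a)$ for all $v\in Y$ and $0\neq a\in R$.
\item Each nonzero $f\in R$ with $w(f)\geq1$ is a product of elements $u\in R$ with $w(u)=1$.
\item If $\phi:Y\to\Z$ is continuous with compact support and $y\in Y\setminus\{w\}$, then there is $h\in K^\times$ with $y(h)=\phi(y)$ and $v(h)\geq\phi(v)$ for all $v\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof} By a {\it stage} we mean a countable field $K_n$, a set $Y_n$ of nontrivial valuations on $K_n$, and an element $w_n\in Y_n$, subject to three conditions. First, each $a\in K_n^\times$ has $v(a)=0$ for almost all $v\in Y_n$. Second, the intersection $R_n$ of the valuation rings of $Y_n$ has quotient field $K_n$. Third, each $v\in Y_n$ occurs in some decomposition of $w_n$ by members of $Y_n$. The first condition makes $Y_n$ countable, and the third gives
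\begin{equation}\label{bound}
v(a)\leq w_n(a)\quad\text{for all }v\in Y_n\text{ and }0\neq a\in R_n.
\end{equation}
By the second condition, every $v\in Y_n$ is positive on some nonzero element of $R_n$. We start with $K_0=\mathbb{Q}$ and $Y_0=\{w_0\}$, where $w_0$ is the $2$-adic valuation.

To pass to the next stage, we set $K_{n+1}=K_n(h)$ and choose an integer $N$ by one of the two rules below. For every decomposition $(v_i)$ of $w_n$ by members of $Y_n$, the rule also prescribes integers $n_i$, to which we apply Lemma~\ref{ext}. We let $w_{n+1}=w_n[N]$, and we let $Y_{n+1}$ consist of $w_{n+1}$ and all members of the resulting decompositions.

\smallskip

{\it Rule A, for a finitely supported $\phi:Y_n\to\N_0$.} Choose $0\neq a\in R_n$ with $v(a)\geq\phi(v)$ for all $v\in Y_n$. Take $N=w_n(a)+1$ and $n_i=\phi(v_i)$, so that $\sum_in_i\leq w_n(a)<N$. Each $v\neq w_n$ then has the single extension $v[\phi(v)]$ in $Y_{n+1}$, while $w_n$ has the two distinct extensions $w_n[\phi(w_n)]$ and $w_{n+1}$.

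\smallskip

{\it Rule B, for $0\ne f\in R_n$ with $w_n(f)\geq1$.} Take $N=1$. In each decomposition there is an index $i$ with $v_i(f)\geq1$. Take $n_i=1$ for one such index and $n_i=0$ for all others. Then $e_h=0$, so $\ord_h\notin Y_{n+1}$. It follows that $0\leq v(h)\leq v(f)$ for all $v\in Y_{n+1}$. Thus $h,f/h\in R_{n+1}$ and $w_{n+1}(h)=1$.

\smallskip

Under either rule, each member of $Y_{n+1}$ restricts to a member of $Y_n\cup\{0\}$. Each $v\in Y_n$ has one or two extensions in $Y_{n+1}$, and for almost all $v$ the only extension is $v[0]$. The other members of $Y_{n+1}$ have the form $\ord_g$. Moreover $R_n[h]\subseteq R_{n+1}$. Hence we obtain a stage again.

An input $f$ at stage $n$ is also an input at all later stages. So is an input $\phi$, by means of $v\mapsto\phi(v|_{K_n})$, where $\phi(0)=0$. Each stage has countably many inputs, and therefore we can arrange the construction so that every input of every stage is treated infinitely often.

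Let $K=\bigcup_nK_n$ and $w=\bigcup_nw_n$, and let $Y$ be the set of nontrivial valuations $v$ on $K$ with $v|_{K_n}\in Y_n\cup\{0\}$ for all $n$. For $z\in Y_n$, the set $\{v\in Y\mid v|_{K_n}=z\}$ is an inverse limit of nonempty finite sets. These sets form a basis of nonempty compact open sets for a Hausdorff topology on $Y$. It follows that $R=\bigcup_nR_n$ and that (1) holds. Since Rule A is used infinitely often, $w$ is not isolated.

Property (2) follows from \eqref{bound}. In particular, the elements of $R$ with $w=0$ are units, so Rule B and induction on $w(f)$ give (3).

For (4), note that $\phi$ is induced by a finitely supported function on some $Y_n$. Adding $v\mapsto v(a)$ for a suitable $0\ne a\in R_n$, and dividing $h$ by $a$ at the end, we may assume that $\phi\geq0$. Choose a stage $m\geq n$ at which Rule A is applied to $\phi$, so large that $y|_{K_m}\notin\{0,w_m\}$. The indeterminate $h$ adjoined at that stage has the required properties.
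\end{proof}

\begin{theorem}\label{tsp} There is a local integral domain $R$ with the following properties.
\begin{enumerate}
\item Every $t$-ideal of $R$ is a $t$-product of radical $t$-ideals, and every principal ideal is a product of radical principal ideals.
\item The maximal ideal of $R$ is a $t$-ideal, and the $t$-dimension of $R$ is two.
\item $R$ is not a Pr\"ufer $v$-multiplication domain.
\end{enumerate}
\end{theorem}

\begin{proof} Let $R$ be the ring of Lemma~\ref{constr}, and for $v\in Y$ let $P_v=\{a\in R\mid v(a)>0\}$, a nonzero prime ideal. By Lemma~\ref{constr}(2), $R$ is local with maximal ideal $P_w$. For a nonzero ideal $I$, write $v(I)=\min\{v(a)\mid a\in I\}$.

\medskip

{\noindent}{\textsc{Claim}}: $I_t=\{a\in K\mid v(a)\geq v(I)\text{ for all }v\in Y\}$.

\medskip

Suppose first that $I$ is finitely generated. If $a$ lies in the right side, then $v(aI^{-1})\geq0$ for all $v$, and so $a\in I_t$. If it does not, then the open set $\{v\mid v(a)<v(I)\}$ is nonempty, and since $w$ is not isolated it contains some $y\neq w$. Lemma~\ref{constr}(4), applied to $\phi(v)=-v(I)$, gives $h\in I^{-1}$ with $y(ah)<0$. Thus $a\notin I_t$.

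For general $I$, the inclusion $\subseteq$ follows at once. Conversely, let $a\neq0$ lie in the right side, and fix $0\neq b_0\in I$. The compact set $\{v\mid v(b_0)>0\}$ is covered by finitely many open sets $\{v\mid v(a)\geq v(b_j)\}$ with $0\ne b_j\in I$, and outside it $v(a)\geq0=v(b_0)$. Hence $a\in(b_0,b_1,\ldots,b_r)_t\subseteq I_t$. This proves the claim, and it follows that each $P_v$ is a $t$-ideal.

\medskip

(1) If $u\in R$ and $w(u)=1$, then $v(u)\leq1$ for all $v$, so $uR=\bigcap_{v(u)=1}P_v$ is radical. By Lemma~\ref{constr}(3), this proves the assertion about principal ideals.

Now let $I$ be a nonzero proper $t$-ideal, and let $c=w(I)\geq1$. Choose $f\in I$ with $w(f)=c$, and write $f=u_1\cdots u_c$ with $u_j\in R$ and $w(u_j)=1$. For $1\leq j\leq c$, set
\[
C_j=\{v\in Y\mid v(u_j)=1\text{ and }v(I)\geq v(u_1\cdots u_j)\}\quad\text{and}\quad J_j=\bigcap_{v\in C_j}P_v.
\]
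Each $C_j$ is a closed subset of the support of $u_j$, so it is compact, and it contains $w$. Fix $v$. As $j$ runs over the indices with $v(u_j)=1$, the number $v(u_1\cdots u_j)$ runs over $1,\ldots,v(f)$. Since $v(I)\leq v(f)$, we get $\sum_j\mathbf{1}_{C_j}(v)=v(I)$.

The ideal $J_j$ is a radical $t$-ideal containing $u_j$, and so $v(J_j)=1$ for $v\in C_j$. If $y\notin C_j$, then $y\neq w$, and there is a compact open set $C\supseteq C_j$ with $y\notin C$. Lemma~\ref{constr}(4), applied to $\mathbf{1}_C$, gives $h\in J_j$ with $y(h)=0$. Thus $v(J_j)=\mathbf{1}_{C_j}(v)$ for all $v$. Consequently $v(J_1\cdots J_c)=v(I)$ for all $v$, and $I=(J_1\cdots J_c)_t$ by the claim.

(2) If the ideal $I$ above is prime, then $I=J_j$ for some $j$. We assert that $I=P_v$ for some $v\in C_j$. Otherwise choose $a_v\in P_v\setminus I$ for each $v\in C_j$. By compactness, a finite product of these elements lies in $J_j=I$, a contradiction. So the $P_v$ are all the nonzero prime $t$-ideals. By Lemma~\ref{constr}(4), $P_v\not\subseteq P_y$ whenever $y\neq w$ and $v\neq y$. Therefore the ideals $P_y$ with $y\neq w$ are pairwise incomparable and properly contained in $P_w$, and the $t$-dimension is two.

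(3) A Pr\"ufer $v$-multiplication domain is a valuation domain locally at each maximal $t$-ideal. But $R=R_{P_w}$ has incomparable prime ideals, because $Y$ is infinite.
\end{proof}

The $t$-ideals of $R$ form a radical factorial $C$-lattice domain of dimension two, in which every element is a join of principal ideals, and the nonzero principal ideals are cancellative and weak meet principal. Thus principal generation cannot be omitted from Theorem~\ref{main}, nor modularity from \cite[Corollary 8.6]{OR}, even for the $t$-operation on an integral domain.

\end{document}
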